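\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Mp}{\mathcal M_p}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Optimal bounds for functionals involving the torsional rigidity\\ of Monge--Amp\`ere type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We solve four shape optimization problems for the Monge--Amp\`ere operator on convex domains of $\R^N$. Ellipsoids minimize the mean-to-max ratio of the torsion function, the mean-to-max ratio of the eigenfunction and the P\'olya functional $\lambda(T/|\Omega|)^N$, and they maximize $\lambda M^N$, where $M$ is the maximum of the torsion function. They are the only extremal sets. The inequalities are proved, with all equality cases, for the determinant counterpart of the anisotropic $p$-Laplacian, $p\ge2$, and the optimal constants do not depend on the anisotropy.

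\medskip
\noindent\textsc{Keywords:} torsional rigidity, Monge--Amp\`ere operator, anisotropic operators, affine isoperimetric inequalities

\noindent\textsc{MSC 2020:} 35J96, 49Q10, 52A40
\end{abstract}

\section{Introduction}

Fix $N\ge2$, $p\ge2$ and a norm $F\in C^2(\R^N\setminus\{0\})$ for which $F^p$ has positive definite Hessian away from the origin. Write $\mathcal A=F^{p-1}F_\xi$. The trace of the matrix $D[\mathcal A(\nabla u)]$ is the anisotropic $p$-Laplacian $\mathcal Q_pu$. We study the corresponding determinant, which acts on concave functions:
\[
\Mp u=\det D\big[\mathcal A(-\nabla u)\big].
\]
If $p=2$ and $F$ is the Euclidean norm, this is the Monge--Amp\`ere operator $\det(-D^2u)$. We call this the \emph{classical case}. Throughout the paper
\[
q=\frac p{p-1},\qquad a=N(p-1),
\]
so that $\Mp$ is homogeneous of degree $a$, and $N/a=q-1$.

On a bounded convex domain $\Omega$ we consider the torsion and eigenvalue problems
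\begin{equation}\label{pbs}
\begin{cases}\Mp u_\Omega=1&\text{in }\Omega\\ u_\Omega=0&\text{on }\partial\Omega,\end{cases}
\qquad\qquad
\begin{cases}\Mp v=\lambda(\Omega)\,v^a,\quad v>0&\text{in }\Omega\\ v=0&\text{on }\partial\Omega,\end{cases}
\end{equation}
and we put $T(\Omega)=\int_\Omega u_\Omega\,dx$ and $M(\Omega)=\max u_\Omega$. The object of the paper is the optimization of
\[
\Phi(\Omega)=\frac{T(\Omega)}{|\Omega|M(\Omega)},\qquad
\lambda(\Omega)M(\Omega)^a,\qquad
\lambda(\Omega)\left(\frac{T(\Omega)}{|\Omega|}\right)^{a},\qquad
E(v)=\frac{\int_\Omega v\,dx}{|\Omega|\max v}.
\]
These quantities are invariant under dilations and, in the classical case, under all invertible affine maps.

Let $\lambda_0=\lambda_0(N,p)$ and $V$ be the first eigenvalue and the positive eigenfunction of the one-dimensional problem
\begin{equation}\label{ode}
-V'(s)=\Big(\lambda_0N\int_0^sV^a\sigma^{N-1}d\sigma\Big)^{1/a}\ \text{ in }(0,1),\qquad V(0)=1,\quad V(1)=0 .
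\end{equation}
Let $\gamma$ be the measure on $\Sp$ given by $d\gamma=a^{-1}\det D\mathcal A(\theta)\,d\theta$. We say that $\Omega$ is \emph{self-similar} if, after a translation, $0\in\Omega$ and its support function and surface area measure satisfy
\begin{equation}\label{self}
h_\Omega^{a+1}\,dS_\Omega=c\,d\gamma\qquad\text{for some }c>0.
\end{equation}
We prove the following.

\begin{thm}\label{main}
For every bounded convex domain $\Omega\subset\R^N$ and every eigenfunction $v$,
\begin{enumerate}
\item[i)] $\displaystyle\Phi(\Omega)\ge\frac q{N+q}$;
\item[ii)] $\displaystyle\lambda(\Omega)M(\Omega)^a\le\frac{\lambda_0}{q^a}$;
\item[iii)] $\displaystyle\lambda(\Omega)\left(\frac{T(\Omega)}{|\Omega|}\right)^a\ge\frac{\lambda_0}{(N+q)^a}$;
\item[iv)] $\displaystyle E(v)\ge N\int_0^1V(s)s^{N-1}ds$.
\end{enumerate}
Each inequality is an equality if and only if $\Omega$ is self-similar. Wulff shapes are self-similar. In the classical case the self-similar domains are exactly the ellipsoids.
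\end{thm}

For the Laplacian these four functionals have been studied at length. Henrot, Lucardesi and Philippin \cite{hlp} considered $\Phi$ and $\lambda M$. Della Pietra, Gavitone and Guarino Lo Bianco \cite{dgg} improved their lower bound for $\Phi$ and extended the estimates to $\mathcal Q_p$. The optimal range of $\Phi$ and of the P\'olya functional $\lambda T/|\Omega|$ on convex sets is now known, by Deng \cite{deng} in the plane and by Zhang and Zhou \cite{zz} in all dimensions (see \cite{zz} also for a contribution of Colbrook). The extreme values are approached only by collapsing domains. The ratio $E$ goes back to Payne and Stakgold \cite{ps}. Its infimum on convex sets is zero, and its planar maximizer exists but has not been identified \cite{dp}. To our knowledge the convex maximizer of $\lambda M$ is also unknown.

For the Monge--Amp\`ere operator, the eigenvalue problem is treated in \cite{lions,le}. Brandolini, Nitsch and Trombetti \cite{bnt} proved that ellipsoids maximize $\lambda$ at fixed volume. Non-optimal estimates of P\'olya type for Hessian operators are in \cite{ms}, and inequalities of Kohler-Jobin type are in \cite{dmnst,iso}. We know of no earlier optimal bound for any of the four functionals above. Symmetrization moves their factors in competing directions, so it does not give Theorem \ref{main}. Indeed, in the classical case, if $B$ is a ball with $|B|=|\Omega|$, we obtain the chain
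\begin{equation}\label{chain}
1\le\frac{M(\Omega)}{M(B)}\le\left(\frac{\lambda(B)}{\lambda(\Omega)}\right)^{1/N}\le\frac{T(\Omega)}{T(B)} .
\end{equation}
It contains the inequality of \cite{bnt} and compares the sizes of the three isoperimetric deficits.

The gradient estimate used in \cite{dgg,deng,zz} is replaced here by a monotonicity property of the level sets.

\begin{thm}\label{mono}
Let $u\in C(\overline\Omega)$ be concave, with $u=0$ on $\partial\Omega$ and $M=\max u>0$. Assume that $\Mp u=f(u)$, where $f$ is continuous on $[0,M]$ and positive on $(0,M]$. Set
\[
r(t)=|\{u\ge t\}|^{1/N},\qquad I(t)=\int_{\{u>t\}}f(u)\,dx .
\]
Then $r$ is concave, $r(M)=0$, and
\[
\Theta(t)=-r'(t)\,I(t)^{1/a}\quad\text{is nondecreasing in }(0,M),
\]
where $r'$ is the right derivative. If $\Theta$ is constant, then $\Omega$ is self-similar.
\end{thm}

In particular, for the torsion function $|\{u_\Omega\ge t\}|^{q/N}$ is concave in $t$.

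Theorem \ref{mono} has close relatives. Jin, Mooney, Sen, Tu and Xiong \cite{jmstx} derive a monotonicity formula for the Monge--Amp\`ere obstacle problem from a Brunn--Minkowski estimate for the second variation of the volume of level sets. Step 1 of our proof is a finite difference form of that estimate, and in the classical case Theorem \ref{mono} should be regarded as a variant of their formula. Related monotone quantities occur in \cite{andrews,ct,iso}. The version given here covers every $F$ and $f$ and needs no regularity of $u$. The main new result is Theorem \ref{main}.

We do not find the optimal bounds in the opposite directions (see Proposition \ref{upper} for a non-optimal one), and our results do not settle the open problems for the Laplacian recalled above.

Section 2 contains the notion of solution and two identities for the level sets. Theorem \ref{mono} is proved in Section 3. Section 4 is devoted to Theorem \ref{main}, whose four statements are treated separately.

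\section{Notation and preliminaries}

For a convex body $K$, $h_K$ is the support function and $S_K$ is the surface area measure. Besides the Brunn--Minkowski inequality we use Minkowski's inequality \cite[Chapter 7]{schneider}:
\begin{equation}\label{mink}
\int_{\Sp}h_L\,dS_K\ge N|K|^{1-\frac1N}|L|^{\frac1N},\qquad\text{with equality if }L=K.
\end{equation}
The Wulff shape is $\W=\{F^o<1\}$, where $F^o$ is the dual norm. If $u=\varphi(F^o(x))$ with $\varphi$ concave and decreasing, then $\mathcal A(-\nabla u)=|\varphi'|^{p-1}x/F^o(x)$. Therefore
\begin{equation}\label{radial}
\Mp u=\frac{(|\varphi'|^a)'(s)}{Ns^{N-1}},\qquad s=F^o(x).
\end{equation}
Thus $u_\W=(1-(F^o)^q)/q$, and $V(F^o)$ is an eigenfunction in $\W$ with eigenvalue $\lambda_0$. The constants in Theorem \ref{main} are the values of the four functionals on $\W$. The function $V$ is decreasing and strictly concave, and it gives equality in the one-dimensional Poincar\'e inequality
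\begin{equation}\label{poinc}
\lambda_0\|\psi\|^{a+1}\le\int_0^1|\psi'|^{a+1}ds\quad\text{if }\psi(1)=0,\qquad
\text{where }\|\psi\|^{a+1}=N\int_0^1|\psi|^{a+1}s^{N-1}ds .
\end{equation}

\subsection{Aleksandrov solutions}

The function $g=\det D\mathcal A$ is positive and continuous away from the origin, and homogeneous of degree $a-N$. For $\xi=\rho\theta$ with $\theta\in\Sp$ we have
\[
g(\xi)\,d\xi=d(\rho^a)\,d\gamma(\theta).
\]
Let $u\in C(\overline\Omega)$ be concave. For a.e.\ $\xi$ the function $x\mapsto u(x)+\xi\cdot x$ has exactly one maximum point $x(\xi)\in\overline\Omega$. The measure $\Mp u$ is the restriction to $\Omega$ of the image of $g\,d\xi$ under $\xi\mapsto x(\xi)$. All equations are understood as identities between measures.

If $\phi$ is bounded and positive in $\Omega$, the problem $\Mp u=\phi$, $u=0$ on $\partial\Omega$, has a unique concave solution. For $g=1$ see \cite[Chapter 2]{figalli}; weights are treated in \cite{bakelman}. We recall why no strict convexity of $\Omega$ is needed. Since $p\ge2$, $g$ is bounded below by a positive constant outside the unit ball. Hence Aleksandrov's maximum principle gives
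\begin{equation}\label{alek}
u(x)^N\le C\big(1+\Mp u(\Omega)\big)\operatorname{dist}(x,\partial\Omega)
\end{equation}
for concave functions vanishing on $\partial\Omega$. One solves the problem for atomic data by Perron's method and passes to the limit by \eqref{alek} and the weak continuity of $\Mp$. Uniqueness follows by comparing one solution with $1+\eps$ times another. For the same reasons the solution depends continuously on $\phi$ under bounded a.e.\ convergence.

To obtain an eigenfunction, consider the nonnegative concave functions $\phi$ on $\Omega$ with mean $1$. They form a uniformly bounded, compact, convex subset of $L^1(\Omega)$. Map $\phi$ to the solution of $\Mp u=\phi^a$, divided by its mean. A fixed point, which exists by Schauder's theorem, is an eigenfunction. The eigenvalue is unique by Lemma \ref{picone} below.

\subsection{Level sets}

Let $u$, $f$, $r$ and $I$ be as in Theorem \ref{mono}. Put
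\[
K_t=\{u\ge t\},\qquad S_t=S_{K_t},\qquad h(\theta,t)=h_{K_t}(\theta).
\]
Since $u$ is concave and continuous, $h(\theta,\cdot)$ is continuous, concave and strictly decreasing in $[0,M]$. Using right derivatives, define
\[
w(\theta,t)=-\frac1{\partial_th(\theta,t)},\qquad 0<t<M .
\]
The function $w$ is nonincreasing in $t$. It lies between two positive constants when $t$ ranges in a compact subinterval of $(0,M)$. The first identity below is known for the classical operator; see \cite[Section 4]{dmnst}.

\begin{lem}\label{levels}
We have $|K_M|=0$ and, for $0<t<M$,
\begin{equation}\label{ids}
I(t)=\int_{\Sp}w(\cdot,t)^a\,d\gamma,\qquad\quad
\int_t^Mf(\tau)S_\tau\,d\tau=\frac a{a+1}\,w(\cdot,t)^{a+1}\gamma ,
\end{equation}
the second being an identity between measures on $\Sp$.
\end{lem}

\begin{proof}
For $\xi=\rho\theta$,
\[
\max_{\overline\Omega}\,(u+\xi\cdot x)=\max_{0\le\tau\le M}\big(\tau+\rho h(\theta,\tau)\big).
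\]
By concavity, for a.e.\ $\xi$ we have $u(x(\xi))>t$ if and only if $\rho<w(\theta,t)$. Since $\Mp u$ is absolutely continuous, $u$ is differentiable at $x(\xi)$ for almost every such $\xi$, and then $\xi=-\nabla u(x(\xi))$. So, for every Borel function $\Psi\ge0$,
\[
\int_{\{u>t\}}\Psi(-\nabla u)f(u)\,dx=\int_{\Sp}\int_0^{w(\theta,t)}\Psi(\rho\theta)\,a\rho^{a-1}d\rho\,d\gamma(\theta).
\]
The choice $\Psi=\chi_{\{0\}}$ gives $|K_M|=0$, and $\Psi=1$ gives the first identity. For the second, take $\Psi(\xi)=|\xi|\,\psi(\xi/|\xi|)$ and apply the coarea formula.
\end{proof}

\subsection{Test functions}

If $G$ is Lipschitz and nondecreasing with $G(0)=0$, we define the energy of $\phi=G(u)$ by
\[
\mathcal E(\phi)=\int_0^MG'(t)^{a+1}I(t)\,dt .
\]

\begin{lem}\label{picone}
For every such $\phi$,
\begin{equation}\label{var}
\lambda(\Omega)\int_\Omega\phi^{a+1}dx\le\mathcal E(\phi),\qquad\quad
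\Big(\int_\Omega\phi\,dx\Big)^{a+1}\le\mathcal E(\phi)\,T(\Omega)^a .
\end{equation}
\end{lem}

\begin{proof}
We apply Picone's argument to the directional maximum profiles, which are also used in \cite{deng}. For $\sigma\le\ell:=h_\Omega(\theta)$ let
\[
u_\theta(\sigma)=\max\{u(x):x\cdot\theta\ge\sigma\},\qquad \phi_\theta=G(u_\theta).
\]
The function $u_\theta$ equals $M$ for $\sigma\le h(\theta,M)$, and it is the inverse of $h(\theta,\cdot)$ on the remaining interval. A change of variable and \eqref{ids} give
\begin{equation}\label{en}
\int_{\Sp}\int_{-\infty}^\ell|\phi_\theta'|^{a+1}d\sigma\,d\gamma=\int_{\Sp}\int_0^MG'(t)^{a+1}w^a\,dt\,d\gamma=\mathcal E(\phi).
\end{equation}

Let $z$ be the torsion function or an eigenfunction, and define $z_\theta$ in the same way. By \eqref{ids} applied to $z$, the derivative $z_\theta'$ is bounded for a.e.\ $\theta$. Suppose that $x\in\Omega$ maximizes $z+\rho\,\theta\cdot x$ with $\rho>0$, and let $\sigma=x\cdot\theta$. Then $z(x)=z_\theta(\sigma)$, $\phi(x)\le\phi_\theta(\sigma)$, and $-\rho$ is a supergradient of $z_\theta$ at $\sigma$. Consequently, for $\delta>0$,
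\[
\int_\Omega\frac{\phi^{a+1}}{(z+\delta)^a}\,d\Mp z\le\int_{\Sp}\int_{(-\infty,\ell)}\frac{\phi_\theta^{a+1}}{(z_\theta+\delta)^a}\,d\big(|z_\theta'|^a\big)\,d\gamma .
\]
We integrate by parts in the inner integral. There are no boundary terms, because $\phi_\theta(\ell)=0$ and $z_\theta'=0$ near $-\infty$. With $X=\phi_\theta|z_\theta'|/(z_\theta+\delta)$, the inner integral equals
\[
\int_{-\infty}^\ell\big((a+1)X^a|\phi_\theta'|-aX^{a+1}\big)d\sigma\le\int_{-\infty}^\ell|\phi_\theta'|^{a+1}d\sigma,
\]
by Young's inequality. Letting $\delta\to0$ and using \eqref{en}, we get
\[
\int_\Omega\phi^{a+1}z^{-a}\,d\Mp z\le\mathcal E(\phi).
\]
If $z$ is an eigenfunction, this is the first inequality. If $z=u_\Omega$, the second follows from H\"older's inequality.
\end{proof}

If $u$ is an eigenfunction with eigenvalue $\lambda'$, then $\mathcal E(u)=\lambda'\int_\Omega u^{a+1}dx$. The first inequality in \eqref{var} therefore shows that any two eigenvalues coincide.

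\section{A monotonicity formula for the level sets}

\begin{proof}[Proof of Theorem \ref{mono}]
The function $r$ is concave by the Brunn--Minkowski inequality. It is continuous and strictly decreasing, and $r(M)=0$ by Lemma \ref{levels}. Hence $I$ is locally Lipschitz in $(0,M)$, with
\begin{equation}\label{Ip}
I'=Nf\,r^{N-1}r'\quad\text{a.e.}
\end{equation}

\emph{Step 1: second differences.} Write $\Delta_\eps\psi(\tau)=2\psi(\tau)-\psi(\tau+\eps)-\psi(\tau-\eps)$. Applying \eqref{mink} with $K=K_\tau$ and $L=K_\tau,\ K_{\tau\pm\eps}$, we find
\[
Nr(\tau)^{N-1}\Delta_\eps r(\tau)\ge\int_{\Sp}\Delta_\eps h(\cdot,\tau)\,dS_\tau
=\int_{\tau-\eps}^\tau\int_{\Sp}\Big(\frac1{w_1}-\frac1{w_0}\Big)dS_\tau\,d\sigma .
\]
Here $w_0=w(\cdot,\sigma)$ and $w_1=w(\cdot,\sigma+\eps)\le w_0$.

Let $0\le\eta\in C_c(0,M)$ and $\eta_\eps(\sigma)=\min_{[\sigma,\sigma+\eps]}\eta$. We multiply by $\eta(\tau)f(\tau)$, integrate in $\tau$ and exchange the order of integration. By the second identity in \eqref{ids}, for small $\eps$,
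\begin{equation}\label{step1}
\int_0^M\eta f\,Nr^{N-1}\Delta_\eps r\,d\tau\ge\int_0^M\eta_\eps\int_{\Sp}\Big(\frac1{w_1}-\frac1{w_0}\Big)\frac{a\,(w_0^{a+1}-w_1^{a+1})}{a+1}\,d\gamma\,d\sigma .
\end{equation}

\emph{Step 2: monotonicity.} By the Cauchy--Schwarz inequality, the inner integrand in \eqref{step1} satisfies
\[
a\int_{w_1}^{w_0}\rho^{-2}d\rho\int_{w_1}^{w_0}\rho^{a}d\rho\ \ge\ a\Big(\int_{w_1}^{w_0}\rho^{\frac a2-1}d\rho\Big)^2\ \ge\ \frac{(w_0^a-w_1^a)^2}{a\,w_0^a}.
\]
Put $I_0=I(\sigma)$ and $I_1=I(\sigma+\eps)$. Expanding the squares and using the first identity in \eqref{ids}, we have
\[
\int_{\Sp}\frac{(w_0^a-w_1^a)^2}{w_0^a}\,d\gamma=\frac{(I_0-I_1)^2}{I_0}+R_\eps(\sigma),\qquad
R_\eps=\int_{\Sp}\frac{I_1^2}{w_0^a}\Big(\frac{w_1^a}{I_1}-\frac{w_0^a}{I_0}\Big)^2d\gamma .
\]
We divide \eqref{step1} by $\eps^2$ and let $\eps\to0$. The functions $\eps^{-2}\Delta_\eps r$ converge weakly to the measure $-r''$, and $I$ is locally Lipschitz. Therefore
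\begin{equation}\label{step2}
\int_0^M\eta f\,Nr^{N-1}\,d(-r'')\ \ge\ \frac1a\int_0^M\eta\,\frac{(I')^2}{I}\,d\sigma+\frac1a\limsup_{\eps\to0}\int_0^M\eta_\eps\frac{R_\eps}{\eps^2}\,d\sigma .
\end{equation}
In view of \eqref{Ip}, this gives $-r''\ge r'I'/(aI)$ as measures. Hence
\[
\Theta'=I^{1/a}\Big(-r''-\frac{r'I'}{aI}\Big)\ge0 .
\]

\emph{Step 3: rigidity.} Suppose that $\Theta$ is constant. Then the last term in \eqref{step2} vanishes for every $\eta$. So the difference quotients in $t$ of $w^a/I$ tend to zero in $L^2_{\rm loc}(\Sp\times(0,M))$, and $w^a/I$ is a.e.\ independent of $t$. Since $r'=-\Theta I^{-1/a}$, it follows that $\partial_th(\theta,t)=b(\theta)r'(t)$ a.e., for some function $b$. Integrating in $t$, and using the continuity of $h$, we obtain
\[
K_t=(1-s)K_M+s\overline\Omega,\qquad s=\frac{r(t)}{r(0)} .
\]
By the definition of $s$, $|K_t|=s^N|\Omega|$. Adding a segment to a convex body increases its volume, so $K_M$ is a single point, which we take as the origin.

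Thus $K_t=s\overline\Omega$. Each $S_\tau$ is then a multiple of $S_\Omega$, and $w(\cdot,t)$ is a multiple of $1/h_\Omega$. The second identity in \eqref{ids} becomes \eqref{self}.
\end{proof}

We also use Theorem \ref{mono} in terms of the decreasing rearrangement. Let $U:[0,1]\to[0,M]$ be the inverse of $t\mapsto r(t)/r(0)$. It is concave, and
\[
\int_\Omega\psi(u)\,dx=N|\Omega|\int_0^1\psi(U)s^{N-1}ds
\]
for every continuous $\psi$. Hence $I(U(s))=|\Omega|J(s)$, with $J$ defined below, and Theorem \ref{mono} says that
\begin{equation}\label{profile}
-U'(s)=k(s)J(s)^{1/a}\ \text{ a.e.},\qquad J(s)=N\int_0^sf(U)\sigma^{N-1}d\sigma,
\end{equation}
where $k=r(0)|\Omega|^{1/a}/\Theta(U)$ is \emph{positive and nondecreasing}. If $k$ is constant, $\Omega$ is self-similar.

\section{Proof of Theorem \ref{main}}

We establish the four inequalities one at a time, and show in each case that equality forces $\Omega$ to be self-similar. The converse is proved afterwards. We begin with statement \textit{i)}, in a stronger form.

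\begin{thm}\label{t1}
Let $\mu(\tau)=|\{u_\Omega\ge\tau M(\Omega)\}|/|\Omega|$ and $\mu_0(\tau)=(1-\tau)^{N/q}$. Then $\mu/\mu_0$ is nondecreasing in $[0,1)$, and it is constant only if $\Omega$ is self-similar. In particular $\Phi(\Omega)\ge q/(N+q)$, with equality only if $\Omega$ is self-similar.
\end{thm}

\begin{proof}
For $f=1$ we have $I=r^N$ and $\Theta=-r'r^{q-1}$. By Theorem \ref{mono}, $r^q$ is concave and vanishes at $M$. So $r(t)^q/(M-t)$ is nondecreasing, which is the first claim. If this ratio is constant, then $r^q$ is affine and $\Theta$ is constant. Finally $\mu(0)=\mu_0(0)=1$, whence
\[
\Phi(\Omega)=\int_0^1\mu\,d\tau\ge\int_0^1\mu_0\,d\tau=\frac q{N+q}.\qedhere
\]
\end{proof}

The next result is statement \textit{ii)}.

\begin{thm}\label{t2}
We have $\lambda(\Omega)M(\Omega)^a\le\Lambda:=\lambda_0q^{-a}$, with equality only if $\Omega$ is self-similar.
\end{thm}

\begin{proof}
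Define $G$ on $[0,1]$ by $G(1-s^q)=V(s)$. By \eqref{ode}, at $\tau=1-s^q$,
\[
G'(\tau)^a=\Lambda N\int_0^1V(s\sigma)^a\sigma^{N-1}d\sigma .
\]
So $G$ is Lipschitz and increasing, with $G(0)=0$. The function $s|V'(s)|/V(s)$ is strictly increasing. Hence $V(s\sigma)/V(s)$ is strictly increasing in $s$ for each $\sigma\in(0,1)$. It follows that $(G'/G)^a$ decreases strictly from $+\infty$ to $\Lambda$ as $\tau$ goes from $0$ to $1$. Consequently
\[
\beta=(G')^{a+1}-(a+1)\Lambda\,G^aG'
\]
is positive on an interval $(0,\tau_0)$ and negative on $(\tau_0,1)$.

Changing variables and using the equality in \eqref{poinc} for $V$, we find
\[
\int_0^1\beta\mu_0\,d\tau=q^{-a}\int_0^1|V'|^{a+1}ds-\Lambda\|V\|^{a+1}=0 .
\]
By Theorem \ref{t1},
\begin{equation}\label{cross}
\int_0^1\beta\mu\,d\tau=\int_0^1\beta\mu_0\Big(\frac\mu{\mu_0}-\frac{\mu(\tau_0)}{\mu_0(\tau_0)}\Big)d\tau\le0,
\end{equation}
with equality only if $\mu/\mu_0$ is constant.

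Now let $\phi=G(u_\Omega/M(\Omega))$. Then
\[
\mathcal E(\phi)=\frac{|\Omega|}{M(\Omega)^a}\int_0^1(G')^{a+1}\mu\,d\tau,\qquad
\int_\Omega\phi^{a+1}dx=(a+1)|\Omega|\int_0^1G^aG'\mu\,d\tau .
\]
So \eqref{cross} reads $M(\Omega)^a\mathcal E(\phi)\le\Lambda\int_\Omega\phi^{a+1}dx$, and the first inequality in \eqref{var} concludes the proof.
\end{proof}

For the remaining two statements we apply \eqref{profile} to an eigenfunction $v$ with $\max v=1$. We write $\lambda=\lambda(\Omega)$, so that $f(t)=\lambda t^a$.

\begin{thm}\label{t3}
We have
\[
\frac{T(\Omega)}{|\Omega|}\ge\frac1{N+q}\Big(\frac{\lambda_0}\lambda\Big)^{1/a}.
\]
Equality implies that $k$ is constant, and hence that $\Omega$ is self-similar.
\end{thm}

\begin{proof}
We compare two weighted means of $k$. Since $U$ is strictly decreasing, $s^N/J(s)$ is strictly increasing and bounded. Define $G$ by $G(0)=0$ and $G'(U(s))=(s^N/J(s))^{1/a}$, and let $\phi=G(v)$. By \eqref{profile},
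\[
\int_\Omega\phi\,dx=\mathcal E(\phi)=|\Omega|\int_0^1k\,s^{N+q-1}ds .
\]
The second inequality in \eqref{var} then gives
\begin{equation}\label{m1}
\frac{T(\Omega)}{|\Omega|}\ge\int_0^1k\,s^{N+q-1}ds .
\end{equation}

Next let $\psi(s)=\int_s^1J^{1/a}d\sigma$ and $A=\int_0^1J^{1+1/a}ds=\int_0^1|\psi'|^{a+1}ds$. Integration by parts, H\"older's inequality and \eqref{poinc} yield
\[
A=\int_0^1\psi J'\,ds\le\lambda\|U\|^a\|\psi\|\le\lambda\|U\|^a\Big(\frac A{\lambda_0}\Big)^{\frac1{a+1}} .
\]
That is, $A\le(\lambda/\lambda_0)^{1/a}\,\lambda\|U\|^{a+1}$. On the other hand,
\[
\lambda\|U\|^{a+1}=\int_0^1UJ'\,ds=\int_0^1kJ^{1+1/a}ds .
\]
Therefore
\begin{equation}\label{m2}
\frac{\int_0^1kJ^{1+1/a}ds}{\int_0^1J^{1+1/a}ds}\ge\Big(\frac{\lambda_0}\lambda\Big)^{1/a}.
\end{equation}

The ratio of the weights in \eqref{m1} and \eqref{m2} is $(s^N/J)^{1+1/a}$, which is strictly increasing, and $k$ is nondecreasing. By Chebyshev's inequality,
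\[
(N+q)\int_0^1k\,s^{N+q-1}ds\ge\frac{\int_0^1kJ^{1+1/a}ds}{\int_0^1J^{1+1/a}ds},
\]
with equality only if $k$ is constant. Together with \eqref{m1} and \eqref{m2}, this proves the theorem.
\end{proof}

Statement \textit{iv)} follows from a pointwise comparison, because $E(v)=N\int_0^1Us^{N-1}ds$.

\begin{thm}\label{t4}
We have $U\ge V$ in $[0,1]$. Moreover, $U\equiv V$ if and only if $k$ is constant.
\end{thm}

\begin{proof}
Set
\[
H(s)=N\int_0^sU^a\sigma^{N-1}d\sigma,\qquad y=\frac U{H^{1/a}},\qquad Y=y^{-a},\qquad c=\lambda^{1/a}k .
\]
By \eqref{profile}, $-U'=cH^{1/a}$. Hence, a.e.\ in $(0,1)$,
\begin{align}
Y'&=Ns^{N-1}+a\,c\,Y^{1+1/a}, & Y(0)&=0,\label{fw}\\
y'&=-c-\frac Na\,s^{N-1}y^{a+1}, & y(1)&=0.\label{bw}
\end{align}
The functions $H_0$, $y_0$, $Y_0$ built from $V$ satisfy the same equations with $c$ replaced by the constant $c_0=\lambda_0^{1/a}$. Since $c$ is nondecreasing, there is $s_0\in[0,1]$ such that $c\le c_0$ in $(0,s_0)$ and $c\ge c_0$ in $(s_0,1)$.

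In $(0,s_0)$, forward comparison in \eqref{fw} gives $Y\le Y_0$. In $(s_0,1)$, by \eqref{bw}, the difference $d=y-y_0$ satisfies $d'\le-md$ and $d(1)=0$, for a function $m$ that is continuous in $(0,1]$. Hence $d\ge0$ there. So $y\ge y_0$ in the whole of $(0,1)$.

It follows that $H'/H=Ns^{N-1}y^a\ge H_0'/H_0$. As $H/H_0\to1$ for $s\to0$, we get $H\ge H_0$. Finally
\[
U=yH^{1/a}\ge y_0H_0^{1/a}=V .
\]

If $U\equiv V$, then $c=c_0$ a.e., so $k$ is constant. Conversely, if $c$ is a constant different from $c_0$, comparison in \eqref{fw} shows that $Y-Y_0$ has the sign of $c-c_0$, while \eqref{bw} shows that $y-y_0$ has this sign too. This is impossible, since $Y=y^{-a}$. Thus $c=c_0$ and $U\equiv V$.
\end{proof}

It remains to describe the extremal sets.

\begin{prop}\label{eq}
If $\Omega$ is self-similar, all the inequalities of Theorem \ref{main} are equalities. Wulff shapes are self-similar, and in the classical case the self-similar domains are the ellipsoids.
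\end{prop}

\begin{proof}
Assume \eqref{self} and let $j$ be the gauge function of $\Omega$. Let $\varphi\in C^1[0,1]$ be strictly concave, with $\varphi'(0)=0$ and $|\varphi'|^a\in C^1$. For $u=\varphi(j)$ and a.e.\ $\xi=\rho\theta$ with $x(\xi)\in\Omega$, we have
\[
x(\xi)=s\nabla h_\Omega(\theta),\qquad\text{where }|\varphi'(s)|=\rho h_\Omega(\theta).
\]
In the variables $(s,\theta)$, the measure $g\,d\xi$ is
\[
h_\Omega^{-a}\,d\gamma\,d(|\varphi'|^a)=c^{-1}h_\Omega\,dS_\Omega\,d(|\varphi'|^a).
\]
Since $S_\Omega$ is absolutely continuous, $\nabla h_\Omega$ maps it to the area measure of $\partial\Omega$. So Lebesgue measure on $\Omega$ is the image of $s^{N-1}h_\Omega\,dS_\Omega\,ds$. Hence $\Mp u$ is given by the right-hand side of \eqref{radial}, with $s=j(x)$, multiplied by the constant $N/c$.

It follows that $u_\Omega$ is a multiple of $1-j^q$ and that $V(j)$ is an eigenfunction. The functionals in \textit{i)}--\textit{iii)} do not change when the operator is multiplied by a constant, so they take the same values as on $\W$. By Theorem \ref{t3}, $k$ is then constant for every eigenfunction. By Theorem \ref{t4}, equality holds in \textit{iv)} as well.

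Wulff shapes, and in the classical case ellipsoids, give equality in \textit{i)}. They are therefore self-similar by Theorem \ref{t1}. Conversely, in the classical case $u_\Omega$ is smooth in $\Omega$ by Caffarelli's regularity theory \cite{figalli}. If $\Omega$ is self-similar, then $j^2$ is of class $C^2$ and homogeneous of degree $2$. So $j^2$ is a quadratic form, and $\Omega$ is an ellipsoid.
\end{proof}

The proof of Theorem \ref{main} is complete.

\begin{rem}
The second and third inequalities in \eqref{chain} are \textit{ii)} and \textit{iii)}. For the first, recall that in the classical case $u_\Omega$ is smooth, with $\det(-D^2u_\Omega)=1$ at its maximum point. Hence $r(t)^2/(M-t)\to2\omega_N^{2/N}$ as $t\to M$, where $\omega_N$ is the volume of the unit ball. This ratio is nondecreasing, so $|\Omega|^{2/N}\le2\omega_N^{2/N}M(\Omega)$, which is $M(B)\le M(\Omega)$.
\end{rem}

\begin{rem}
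The assumption $p\ge2$ is used only for the existence of solutions, through \eqref{alek}. For $1<p<2$, Theorem \ref{mono} and the inequalities of Theorem \ref{main} hold, with the same proofs, whenever the problems \eqref{pbs} have concave solutions in $C(\overline\Omega)$.
\end{rem}

We close with an upper bound for $\Phi$, which we do not expect to be optimal.

\begin{prop}\label{upper}
For every bounded convex domain,
\[
\Phi(\Omega)\le\frac{N(a+1)}{N(a+1)+a}.
\]
In the classical case, therefore, $\dfrac2{N+2}\le\Phi(\Omega)\le\dfrac{N+1}{N+2}$.
\end{prop}

\begin{proof}
For the torsion function, $h_\Omega-h(\cdot,\tau)=\int_0^\tau w^{-1}d\sigma$. By Fubini's theorem and \eqref{ids},
\[
\int_0^M\int_{\Sp}\big(h_\Omega-h(\cdot,\tau)\big)\,dS_\tau\,d\tau=\frac a{a+1}\int_0^MI(\sigma)\,d\sigma=\frac a{a+1}\,T(\Omega).
\]
Now $\int h(\cdot,\tau)\,dS_\tau=N|K_\tau|$, while $\int h_\Omega\,dS_\tau\le N|\Omega|$ by the monotonicity of mixed volumes. Hence $\big(N+\frac a{a+1}\big)T(\Omega)\le NM(\Omega)|\Omega|$.
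\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{andrews} B. Andrews, Monotone quantities and unique limits for evolving convex hypersurfaces, \emph{Int. Math. Res. Not.} (1997), 1001--1031.
\bibitem{bakelman} I. J. Bakelman, \emph{Convex Analysis and Nonlinear Geometric Elliptic Equations}, Springer, 1994.
\bibitem{bnt} B. Brandolini, C. Nitsch, C. Trombetti, New isoperimetric estimates for solutions to Monge--Amp\`ere equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 26 (2009), 1265--1275.
\bibitem{ct} T. C. Collins, F. Tong, Boundary regularity of optimal transport maps on convex domains, arXiv:2507.05395.
\bibitem{dp} F. Della Pietra, Maximization of the efficiency of the first Dirichlet eigenfunction and improved eigenvalue inequalities, arXiv:2604.22410.
\bibitem{dgg} F. Della Pietra, N. Gavitone, S. Guarino Lo Bianco, On functionals involving the torsional rigidity related to some classes of nonlinear operators, \emph{J. Differential Equations} 265 (2018), 6424--6442.
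\bibitem{dmnst} F. Della Pietra, A. L. Masiello, C. Nitsch, F. Salerno, C. Trombetti, Kohler-Jobin inequalities for the Monge--Amp\`ere operator, arXiv:2612.05349.
\bibitem{deng} Z. Deng, A proof of a conjecture on a P\'olya functional, arXiv:2609.13221.
\bibitem{figalli} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its Applications}, European Mathematical Society, 2017.
\bibitem{hlp} A. Henrot, I. Lucardesi, G. Philippin, On two functionals involving the maximum of the torsion function, \emph{ESAIM Control Optim. Calc. Var.} 24 (2018), 1585--1604.
\bibitem{iso} \emph{Isoperimetric monotonicity and a Kohler-Jobin inequality for the Monge--Amp\`ere eigenvalue}, arXiv:2612.28367.
\bibitem{jmstx} T. Jin, C. Mooney, A. Sen, X. Tu, J. Xiong, Monotonicity, regularity and classification for the Monge--Amp\`ere obstacle problem, arXiv:2611.29855.
\bibitem{le} N. Q. Le, The eigenvalue problem for the Monge--Amp\`ere operator on general bounded convex domains, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 18 (2018), 1519--1559.
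\bibitem{lions} P.-L. Lions, Two remarks on Monge--Amp\`ere equations, \emph{Ann. Mat. Pura Appl.} 142 (1985), 263--275.
\bibitem{ms} A. L. Masiello, F. Salerno, Some shape functionals for the $k$-Hessian equation, arXiv:2509.21313.
\bibitem{ps} L. E. Payne, I. Stakgold, On the mean value of the fundamental mode in the fixed membrane problem, \emph{Applicable Anal.} 3 (1973), 295--306.
\bibitem{schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{zz} W. Zhang, Q. Zhou, Sharp bounds for the P\'olya functional on convex domains, arXiv:2612.37164.
\end{thebibliography}

\end{document}
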